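\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The weak Lefschetz property for arbitrary complete intersections]{The weak Lefschetz property for arbitrary complete intersections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

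\begin{abstract}
We study the degree sequences for which every Artinian complete intersection in characteristic $p$ has the weak Lefschetz property (WLP). For monomial complete intersections, Kyomuhangi--Marangone--Raicu--Reed showed that WLP is governed by the $p$-adic digits of the degrees. We show that the answer for arbitrary complete intersections is different. In characteristic two we determine it in every codimension, apart from finitely many sequences: WLP is guaranteed exactly when one degree dominates the others, and in three explicit one-parameter families. In every positive characteristic we obtain the same classification near the boundary of the dominant range, and in codimension at least five when all degrees are large. In particular, the monomial complete intersection is not the worst case for WLP. The failing algebras are explicit, and are built from partial fractions.
\end{abstract}

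\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>0$, and write $S=\kk[x_1,\ldots,x_n]$ with $n\geq 3$. Given integers $1\leq a_1\leq\cdots\leq a_n$, a \defi{complete intersection of type $\ul{a}$} is an Artinian algebra
\[A=S/\langle f_1,\ldots,f_n\rangle,\qquad\text{with $f_i$ homogeneous of degree $a_i+1$}.\]
It has the \defi{weak Lefschetz property (WLP)} if some linear form $\ell$ makes all the maps $\times\ell:A_{j-1}\to A_j$ injective or surjective. In characteristic zero, WLP is conjectured to hold for every complete intersection \cite{RRR}. This is known for $n=3$ \cite{HMNW} and for the monomial algebras
\[M_{\ul a}=S/\langle x_1^{a_1+1},\ldots,x_n^{a_n+1}\rangle\]
\cite{Sta,Wat}; see \cite{BMMN} for recent progress. In characteristic $p$ the property can fail, so the question becomes one about degrees. Most work has concerned $M_{\ul a}$ \cite{BK,Cook,KV,LN}, and that case was settled by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR} (see also \cite{LaC}). For arbitrary complete intersections, the results we know of concern the range where one degree dominates the others \cite{MM}, or specific small degrees such as $(2,3,3)$ \cite{BMMNZ}. Our aim is to treat arbitrary complete intersections systematically.

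The statements involve the \defi{socle degree} $s$ and the \defi{excess} $\Delta$, given by
\[s=a_1+\cdots+a_n,\qquad \Delta=a_1+\cdots+a_{n-1}-a_n=s-2a_n.\]

\begin{definition}\label{def:force}
Let $\ul a$ be as above.
\begin{enumerate}
\item The sequence $\ul a$ \defi{forces WLP} if every complete intersection of type $\ul a$ over $\kk$ has WLP.
\item The sequence $\ul a$ is \defi{exceptional} if it is one of
\begin{equation}\label{eq:shapes}
(1,a,a),\qquad (2,a,a),\qquad (1,1,a,a),
\end{equation}
and $a+1$ is not divisible by the least power of $p$ that exceeds $a_{n-2}$.
\end{enumerate}
\end{definition}

\noindent The power in (2) is $p$ itself, except for $(2,a,a)$ in characteristic two, where it is $4$. A sequence with $\Delta\leq 0$ forces WLP for an elementary reason (Lemma~\ref{lem:dominant}). Our main result says that in a wide range the only other sequences to do so are the exceptional ones.

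\begin{theorem}\label{thm:main}
Let $q_0$ be the least power of $p$ with $q_0\geq 5$, and assume that one of the following holds:
\begin{enumerate}
\item $a_{n-1}\geq 18p^2\Delta$.
\item $n\geq 5$, $a_{n-4}\geq q_0$, and $s\geq 360p^3q_0$.
\item $p=2$ and $s\geq 25000$.
\end{enumerate}
Then $\ul a$ forces WLP if and only if $\Delta\leq 0$ or $\ul a$ is exceptional.
\end{theorem}

Condition (3) omits finitely many sequences in total, over all $n$. Up to this finite set, the theorem therefore answers the question completely in characteristic two. Condition (2) does the same in every positive characteristic for sequences with five entries at least $q_0$. We have not tried to optimize the constants.

Monomial complete intersections are expected to be extremal for Hilbert functions \cite{EGH}. One might likewise expect that $\ul a$ forces WLP as soon as $M_{\ul a}$ has it, in which case the criterion of \cite{KMRR} would apply to all complete intersections. This is false.

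\begin{corollary}\label{cor:not-extremal}
For every $p$ and every $n\geq 3$, there are infinitely many $\ul a$ such that $M_{\ul a}$ has WLP while another complete intersection of type $\ul a$ fails it.
\end{corollary}

For instance, Brenner and Kaid \cite{BK} proved that $\kk[x,y,z]/\langle x^d,y^d,z^d\rangle$ has WLP in characteristic two exactly when $d=\lfloor(2^t+1)/3\rfloor$ for some $t$. By Proposition~\ref{prop:char2}, for every $d\geq 88$ some complete intersection of three forms of degree $d$ fails WLP in that characteristic.

\begin{example}\label{ex:345}
Let $p=3$ and $\ul a=(2,3,4)$, so that $s=9$. The algebra $\kk[x,y,z]/\langle x^3,y^4,z^5\rangle$ has WLP because $\binom52\neq 0$ in $\kk$ (see Section~\ref{subsec:not-extremal}). Consider instead
\[A=\kk[x,y,z]/\big\langle x^3,\ y^2(y-z)^2,\ z^3\big(y^2+(y-z)^2\big)\big\rangle.\]
For a general linear form $\ell=\alpha x+\beta y+\gamma z$, we have modulo the first two generators
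\[\ell^3\cdot\left(\frac{(y-z)^2}{\gamma^3}+\frac{y^2}{(\beta+\gamma)^3}\right)=z^3\big((y-z)^2+y^2\big).\]
So $\ell^3$ kills a nonzero element of $A_2$, and $A$ fails WLP.
\end{example}

The example is a case of the following criterion, which is our main tool. For $\Delta\geq 1$ we set
\begin{equation}\label{eq:lambda-mu}
\lambda=\left\lfloor\frac{\Delta-1}{2}\right\rfloor,\qquad \mu=\left\lfloor\frac{\Delta}{2}\right\rfloor,\qquad\text{so that}\quad\lambda+\mu=\Delta-1.
\end{equation}

\begin{theorem}\label{thm:criterion}
Suppose that $\Delta\geq 1$, and let $q$ be a power of $p$. For each $i<n$, choose a decomposition
\[a_i+1=u_i+e_{i,1}+\cdots+e_{i,m_i},\qquad m_i\geq 1,\quad u_i\geq 0,\quad 1\leq e_{i,k}\leq q.\]
Put $r_i=\min_k e_{i,k}-1$, $r=\sum_{i<n}r_i$ and $u=\sum_{i<n}u_i$. If
\begin{equation}\label{eq:criterion}
u\leq\lambda,\qquad r\geq q+\mu,\qquad r+u\geq\Delta,
\end{equation}
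then some complete intersection of type $\ul a$ fails WLP.
\end{theorem}

The idea is to let $f_1,\ldots,f_{n-1}$ define a grid of fat points in $\PP^{n-1}$ rather than a single one. If each point is thick in every coordinate direction to order at most $q$, then $\ell^q$ acts on it as a scalar. This is the familiar Frobenius obstruction for monomial algebras (see \cite{HMNW,Cook}), now occurring at each point separately. A sum of partial fractions assembles the local obstructions into a single form $f_n$. The degrees only need to be \emph{sums} of integers close to $q$. This condition holds for all large integers, so the dependence on $p$-adic digits disappears.

We do not obtain a complete classification. Theorem~\ref{thm:main} leaves out finitely many sequences for $p=2$. For odd $p$ it also leaves out the sequences that have $a_{n-1}<18p^2\Delta$ and at most four entries $\geq q_0$. Our methods give no information about the conjecture in characteristic zero.

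\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects basic facts about WLP, and the one result that we use from \cite{KMRR}. Section~\ref{sec:construct} proves Theorem~\ref{thm:criterion} and gives a second construction in three variables. In Section~\ref{sec:classify} we treat the exceptional sequences and prove cases (1) and (2) of Theorem~\ref{thm:main}, as well as Corollary~\ref{cor:not-extremal}. Case (3) is proved in Section~\ref{sec:char2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
A property holds for a general linear form if it holds on a dense open subset of $S_1$. For an Artinian complete intersection $A$, we let $\kappa(A)$ be the least $j$ for which
\[\times\ell:A_{j-1}\lra A_j\]
is not injective when $\ell$ is general. By semicontinuity, this map is then non-injective for every $\ell$. In the auxiliary complete intersections that appear in our proofs, the generators may be linear, and they need not be ordered by degree.

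\subsection{Kernels in low degree}
The Hilbert function of $A$ is symmetric and unimodal. Gorenstein duality identifies $\times\ell:A_{j-1}\to A_j$ with the transpose of $\times\ell:A_{s-j}\to A_{s-j+1}$. Hence WLP amounts to injectivity for $2j\leq s+1$, that is,
\begin{equation}\label{eq:kappa}
A\text{ fails WLP}\quad\Longleftrightarrow\quad 2\kappa(A)\leq s+1.
\end{equation}
The next statement is well known (compare \cite[Proposition~5.2]{MM}).

\begin{lemma}\label{lem:dominant}
A complete intersection $A$ of type $\ul a$ satisfies $\kappa(A)\geq a_n+1$. In particular, $\ul a$ forces WLP if $\Delta\leq 0$.
\end{lemma}

\begin{proof}
A general linear form is a nonzerodivisor on $S/\langle f_1,\ldots,f_{n-1}\rangle$, and this ring agrees with $A$ in degrees $\leq a_n$. This gives the bound. If $\Delta\leq 0$ then $2(a_n+1)\geq s+2$, and \eqref{eq:kappa} applies.
\end{proof}

Changing one generator by a linear factor is a standard device in the study of syzygy gaps \cite{Han,Mon}. We use it as follows.

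\begin{lemma}\label{lem:shift}
Let $A$ be an Artinian complete intersection. Let $A'$ be obtained from $A$ by multiplying one generator by a general linear form $L$, or let $A'=A[L]/\langle L^2\rangle$ for a new variable $L$. Then $A'$ is an Artinian complete intersection and $\kappa(A')\leq\kappa(A)+1$.
\end{lemma}

\begin{proof}
In the first case, $L$ is a nonzerodivisor modulo the other $n-1$ generators. In both cases, multiplication by $L$ embeds $A(-1)$ in $A'$, and linear forms act on the image through their classes in $A$.
\end{proof}

\subsection{The monomial case}
For a power $q$ of $p$ and $0\leq t\leq 2q-1$, set
\[\theta_q(t)=\begin{cases}t&\text{if }t\leq q-1,\\ 2q-2-t&\text{if }q\leq t\leq 2q-2,\\ -\infty&\text{if }t=2q-1.\end{cases}\]
The following is one direction of \cite[Theorem~1.1]{KMRR}. It is needed only for case (2) of Theorem~\ref{thm:main}.

\begin{theorem}[\cite{KMRR}]\label{thm:KMRR}
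Suppose that $M_{\ul a}$ has WLP. Write $a_i=qk_i+t_i$ with $k_i\geq 0$ and $0\leq t_i\leq 2q-1$. Let $g=2\max_i k_i-\sum_i k_i$, and let $\eta\in\{0,1\}$ be the parity of $\sum_i k_i$. Then
\[\sum_{i=1}^n\theta_q(t_i)\leq\big(\max(g,\eta)+2\big)q-2.\]
\end{theorem}

\section{Constructing complete intersections that fail WLP}\label{sec:construct}

This section contains all of our constructions. In what follows it, the failure of WLP is reduced to numerical estimates.

\subsection{The proof of Theorem~\ref{thm:criterion}}
Write $z=x_n$, and fix distinct scalars $c_1,c_2,\ldots\in\kk$. For $i<n$ and $1\leq k\leq m_i$, define
\[g_i=\prod_{k=1}^{m_i}(x_i-c_kz)^{e_{i,k}},\qquad \pi_{i,k}=z^{e_{i,k}-r_i-1}\cdot\frac{g_i}{(x_i-c_kz)^{e_{i,k}}}.\]
Then $\deg g_i=a_i+1-u_i$, and $\pi_{i,k}$ is a form of degree $a_i-u_i-r_i$. The ring $R=S/\langle g_1,\ldots,g_{n-1}\rangle$ is a one-dimensional complete intersection, supported at the points
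\[P=(c_{k_1}:\cdots:c_{k_{n-1}}:1),\qquad 1\leq k_i\leq m_i.\]
For each such point put $\pi_P=\prod_{i<n}\pi_{i,k_i}$. This form is nonzero at $P$ and vanishes at the other points. Its degree is
\[N=a_n+\Delta-u-r,\]
and $N\leq a_n$ by the last inequality in \eqref{eq:criterion}. Let $h=\sum_P\pi_P$. Neither $h$ nor $z$ vanishes at any of the points, so
\[B=R/\langle z^{a_n+1-N}h\rangle\]
is an Artinian complete intersection whose last generator has degree $a_n+1$.

Let $\ell$ be a linear form with $\ell(P)\neq 0$ for all $P$, where we evaluate at the coordinates above. For a given $P$, write $\ell=\ell(P)z+\sum_{i<n}\alpha_i(x_i-c_{k_i}z)$. Since $e_{i,k_i}\leq q$, the form $(x_i-c_{k_i}z)^q\pi_P$ is a multiple of $g_i$. Additivity of Frobenius then gives $\ell^q\pi_P=\ell(P)^qz^q\pi_P$ in $R$. Therefore
\[\ell^q\cdot b=z^qh\quad\text{in }R,\qquad\text{where }b=\sum_P\ell(P)^{-q}\pi_P.\]

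Put $j=\max(a_n+1,N+q)$ and $b'=z^{j-N-q}b$. Then $\ell^qb'=z^{j-N}h$ is zero in $B$. On the other hand, $b'$ does not vanish at the points $P$, so it is nonzero in $R$. Its degree is $j-q\leq a_n$, so it remains nonzero in $B$. It follows that $\kappa(B)\leq j$.

Now multiply each $g_i$ by $u_i$ general linear forms. By Lemma~\ref{lem:shift}, we obtain a complete intersection $A$ of type $\ul a$ with
\[\kappa(A)\leq j+u=\max(a_n+1+u,\ a_n+\Delta-r+q).\]
The first two inequalities in \eqref{eq:criterion}, together with \eqref{eq:lambda-mu}, bound both terms by $a_n+\lambda+1$. Thus $2\kappa(A)\leq 2a_n+\Delta+1=s+1$, and $A$ fails WLP by \eqref{eq:kappa}.\qed

\subsection{Two ways of decomposing an entry}\label{subsec:split}
Fix $q$, and write an entry $a_i=a$ as
\[a=(m-1)q+v,\qquad m\geq 1,\quad 0\leq v\leq q-1.\]
We will apply Theorem~\ref{thm:criterion} with the following decompositions of $a+1$.
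\begin{itemize}
\item To \defi{split} $a$, take $u_i=0$ and $m$ parts that differ by at most one. The parts lie between $1$ and $q$, and
\[r_i=q-1-\delta(a),\qquad\text{where }\delta(a)=\left\lceil\frac{q-1-v}{m}\right\rceil.\]
In particular,
\begin{equation}\label{eq:split}
r_i=a\ \text{ if }a<q,\qquad\text{and}\qquad r_i\geq\left\lfloor\frac{q-1}{2}\right\rfloor\ \text{ if }a\geq q.
\end{equation}
\item To \defi{truncate} $a$ when $a\geq q$, take $m-1$ parts equal to $q$. Then $u_i=v+1$ and $r_i=q-1$.
\end{itemize}

\begin{corollary}\label{cor:socle}
Suppose that $\Delta\geq 1$ and that $\ul a$ forces WLP. Then $s\leq 2q-2$ for every power $q>a_{n-1}$ of $p$. In particular, $s<2p\,a_{n-1}$.
\end{corollary}

\begin{proof}
Splitting $a_1,\ldots,a_{n-1}$ gives $u=0$ and $r=a_n+\Delta$. If $s\geq 2q-1$, then $2r=s+\Delta\geq 2q+\Delta-1$, so \eqref{eq:criterion} holds, a contradiction. The least power of $p$ exceeding $a_{n-1}$ is at most $p\,a_{n-1}$.
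\end{proof}

\subsection{A construction in three variables}
In characteristic two, Theorem~\ref{thm:criterion} misses some sequences whose three largest entries are nearly equal. For these we use a Pad\'e approximation in the variable $x^q$.

\begin{lemma}\label{lem:pade}
Let $q$ be a power of $p$ and let $1\leq\beta<q$. Suppose that
\[1\leq d_1\leq d_2\leq d_3\leq 3(q-\beta)\qquad\text{and}\qquad d_1+d_2>4q-\beta.\]
Then there is an Artinian complete intersection $A=\kk[x,y,z]/\langle f_1,f_2,f_3\rangle$ with $\deg f_i=d_i$ and $\kappa(A)\leq 4q-\beta$.
\end{lemma}

\begin{proof}
Choose distinct $c_1,c_2,c_3\in\kk$, and define
\[g=\prod_{k=1}^3(x-c_ky)^{q-\beta},\qquad f=y^q\sum_{k=1}^3\frac{g}{(x-c_ky)^{q-\beta}}.\]
These are coprime binary forms of degrees $3q-3\beta$ and $3q-2\beta$. Let $f_1=z^{d_1}$, and let $f_2\mid g$ and $f_3\mid f$ be divisors of degrees $d_2$ and $d_3$.

Up to a scalar, a general linear form is $\ell=z-\alpha(x-ty)$ with $\alpha,t$ general. Set $y=1$ for the moment, and let $W=(x-t)^q$. In the local ring of $\kk[x]$ at $t$ we have
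\[\frac fg=\sum_{k=1}^3\frac{(x-c_k)^\beta}{W+(t-c_k)^q}\equiv\Phi_0+\Phi_1W+\Phi_2W^2\pmod{W^3},\]
where
\[\Phi_i=(-1)^i\sum_{k=1}^3(t-c_k)^{-(i+1)q}(x-c_k)^\beta\]
has degree $\beta$ in $x$ for general $t$. Put
\[U=\Phi_1-\Phi_2W,\qquad V=\Phi_0\Phi_1+(\Phi_1^2-\Phi_0\Phi_2)W.\]
Then $U\neq 0$ and $Uf\equiv Vg\pmod{W^3}$. Homogenize $U$ and $V$ to degrees $q+\beta$ and $q+2\beta$. The form $Uf-Vg$ has degree $4q-\beta$ and is divisible by $(x-ty)^{3q}$, so it lies in $\langle f_1,\ell\rangle$. We obtain a relation of degree $4q-\beta$,
\[H_1f_1+H_2f_2+H_3f_3=\ell w,\qquad\text{with }H_3=Uf/f_3\notin\langle\ell\rangle.\]
If $w=\sum G_if_i$, then $(H_i-\ell G_i)_i$ is a nonzero syzygy of $f_1,f_2,f_3$ of degree less than $d_1+d_2$. This is impossible for a regular sequence. Hence $w$ is a nonzero element of $A$ killed by $\ell$.
\end{proof}

\section{The classification of sequences that force WLP}\label{sec:classify}

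\subsection{The exceptional sequences}
The sequences \eqref{eq:shapes} are exactly those with $a_{n-1}=a_n$ and $1\leq\Delta\leq 2$. For them no assumption on the size of the entries is needed. The degrees $(2,3,3)$ were treated in \cite{BMMNZ}.

\begin{proposition}\label{prop:exceptional}
A sequence in \eqref{eq:shapes} forces WLP if and only if it is exceptional.
\end{proposition}

\begin{proof}
Let $d=a+1$, and let $q$ be the least power of $p$ exceeding $a_{n-2}$. If $q\mid d$, then splitting $a_1,\ldots,a_{n-1}$ gives $u=0$ and $r=\Delta+q-1$. So \eqref{eq:criterion} holds, and $\ul a$ does not force WLP.

Conversely, suppose that $A$ has type $\ul a$ and fails WLP. We will show that $q\mid d$. Since $s\leq 2a+2$, \eqref{eq:kappa} and Lemma~\ref{lem:dominant} give $\kappa(A)=d$. Let $R=S/\langle f_1,\ldots,f_{n-2}\rangle$ and $X=\operatorname{Proj}R$. Then $X\subset\PP^{n-1}$ is a curve of degree at least two, and
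\[\phi=(f_{n-1}:f_n):X\lra\PP^1\]
is a morphism with $\phi^*\mathcal O(1)=\mathcal O_X(d)$. In particular, $\phi$ is nonconstant on every component. A general $\ell$ is a nonzerodivisor on $R$, so $\kappa(A)=d$ means that some nontrivial linear combination of $f_{n-1}$ and $f_n$ lies in $\ell R$. In other words,
\begin{equation}\label{eq:constant}
\phi\text{ is constant on the scheme }X\cap H\text{ for a general hyperplane }H.
\end{equation}

Suppose that $X_{\rm red}$ is not a line. Then it has components $C,C'$, possibly equal, such that a general hyperplane contains distinct points $P\in C$ and $P'\in C'$. The triples $(P,P',H)$ with $P\neq P'$ and $P,P'\in H$ form a projective bundle over an open subset of $C\times C'$. This variety is irreducible and dominates the space of hyperplanes. By \eqref{eq:constant}, $\phi(P)=\phi(P')$ on a dense subset of $C\times C'$. This makes $\phi$ constant on $C$, a contradiction.

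Thus $X_{\rm red}=L$ is a line. As $\deg X\geq 2$, the scheme $X$ is everywhere nonreduced, so $\dim T_PX\geq 2$ for all $P\in L$. Take $P\in L$ general and $H$ general through $P$. By \eqref{eq:constant}, the differential $d_P\phi$ vanishes on $T_PX\cap T_PH$, which is a general hyperplane in $T_PX$. These hyperplanes span $T_PX$, so $d_P\phi=0$. The map $\phi|_L$ is therefore inseparable, and its degree $d$ is divisible by $p$.

It remains to consider $p=2$ and $\ul a=(2,a,a)$, where $q=4$. We can choose affine coordinates $(t,z)$ in which $X$ is defined by $z^3=0$, and write $\phi=\phi_0(t)+z\phi_1(t)+z^2\phi_2(t)$. On the line $t=t_0+\xi z$, the coefficient of $z^2$ in $\phi$ is
\[\xi^2\phi_0^{[2]}(t_0)+\xi\phi_1'(t_0)+\phi_2(t_0),\]
where $\phi_0^{[2]}$ is the second Hasse derivative. By \eqref{eq:constant} this vanishes for general $t_0$ and $\xi$, so $\phi_0^{[2]}=0$. We already know that $\phi_0=\psi(t^2)$ for a rational function $\psi$, and then $\phi_0^{[2]}=\psi'(t^2)$. Hence $\phi_0\in\kk(t^4)$ and $4\mid d$.
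\end{proof}

By Lemma~\ref{lem:dominant} and Proposition~\ref{prop:exceptional}, only the ``only if'' direction of Theorem~\ref{thm:main} remains to be proved, and only for $\Delta\geq 1$.

\subsection{The proof of Theorem~\ref{thm:main}(1)}
Assume that $\Delta\geq 1$ and $a_{n-1}\geq 18p^2\Delta$. By Proposition~\ref{prop:exceptional}, we may assume that $\ul a$ is not in \eqref{eq:shapes}, and we must show that it does not force WLP. Put
\[w=\max(\lambda,1),\qquad D=\mu+w+1=\begin{cases}\Delta&\text{if }\Delta\geq 3,\\ \Delta+1&\text{if }\Delta\leq 2.\end{cases}\]
We have $a_1+\cdots+a_{n-2}=\Delta+a_n-a_{n-1}\geq D$, because $a_n>a_{n-1}$ when $\Delta\leq 2$. We also have $D^2/w\leq 9\Delta/2$. This is immediate for $\Delta\leq 2$, and follows from $\lambda\geq\Delta/4$ for $\Delta\geq 3$.

Let $q$ be the least power of $p$ exceeding $2D$, so that $q\leq 2pD$, and split $a_1,\ldots,a_{n-1}$. By \eqref{eq:split} we have $r_i\geq\min(a_i,D)$, hence
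\[r_1+\cdots+r_{n-2}\geq D.\]
Moreover
\[a_{n-1}\geq 18p^2\Delta\geq\frac{4p^2D^2}{w}\geq\frac{q^2}{w}.\]
So $a_{n-1}+1$ is split into more than $q/w$ parts, and $\delta(a_{n-1})\leq w$. It follows that $r\geq D+q-1-w=q+\mu$. Since $u=0$ and $r\geq D\geq\Delta$, Theorem~\ref{thm:criterion} applies.\qed

\subsection{The proof of Theorem~\ref{thm:main}(2)}
Write $q=q_0$, and suppose for a contradiction that $\Delta\geq 1$ and that $\ul a$ forces WLP. Corollary~\ref{cor:socle} gives $a_{n-1}>s/(2p)\geq 180p^2q$. As $n\geq 5$, the sequence is not exceptional, so case (1) implies that $\Delta>10q$. We will show that $M_{\ul a}$ violates Theorem~\ref{thm:KMRR}.

For $i\leq n-5$, let $t_i$ be the remainder of $a_i$ modulo $q$, and put
\[\rho=\sum_{i\leq n-5}t_i=\sum_{i\leq n-5}\theta_q(t_i).\]
Each of the last five entries is at least $q$. If its remainder is $v$, we may therefore take $t_i=v$ or $t_i=v+q$. The corresponding values of $\theta_q$ are $v$ and $q-2-v$, except that the second is $-\infty$ when $v=q-1$. Choose the larger value for each of the five entries. Let $\Theta$ be the sum of these values and $\theta$ their minimum. Then $\theta\geq\lfloor(q-1)/2\rfloor$. Since $q\geq 5$ is a prime power, this gives
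\[3\theta\geq q+1\qquad\text{and}\qquad 5\theta\geq 2q-1.\]

We claim that, after changing at most one of the five choices, we have
\begin{equation}\label{eq:Theta}
\Theta\geq(\eta+2)q-1,
\end{equation}
with $\eta$ as in Theorem~\ref{thm:KMRR}. This is clear if $\eta=0$. If $\eta=1$ and $\theta=q-1$, then $\Theta=5q-5\geq 3q-1$. If $\eta=1$ and $\theta\leq q-2$, we change the choice at an entry where the minimum is attained. This makes $\eta=0$, and the new sum is at least $q-2+3\theta\geq 2q-1$.

Finally,
\[qg\leq 2a_n-s+\sum_{i=1}^n t_i\leq-\Delta+\rho+10q<\rho,\]
so $q\max(g,\eta)\leq\rho+\eta q$. Together with \eqref{eq:Theta}, this gives
\[\sum_{i=1}^n\theta_q(t_i)=\rho+\Theta>\big(\max(g,\eta)+2\big)q-2,\]
which is the desired contradiction.\qed

\subsection{Comparison with the monomial case}\label{subsec:not-extremal}
Suppose that $\Delta=1$, and let $\sigma=a_1+\cdots+a_{n-1}=a_n+1$. Then $s+1=2\sigma$. As in Lemma~\ref{lem:dominant}, multiplication by $\ell=x_1+\cdots+x_n$ on $M_{\ul a}$ is injective into all degrees below $\sigma$. It is injective into degree $\sigma$ provided that $x_n^\sigma\notin\langle x_1^{a_1+1},\ldots,x_{n-1}^{a_{n-1}+1},\ell\rangle$, that is, provided that
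\begin{equation}\label{eq:multinomial}
\frac{\sigma!}{a_1!\cdots a_{n-1}!}\neq 0\quad\text{in }\kk.
\end{equation}
So \eqref{eq:multinomial} implies WLP for $M_{\ul a}$.

\begin{proof}[Proof of Corollary~\ref{cor:not-extremal}]
For $k\geq 0$, let $a_i=p^{k+i}$ for $i<n$, and let $a_n=a_1+\cdots+a_{n-1}-1$. Then $\Delta=1$, and \eqref{eq:multinomial} holds by Lucas' theorem. Since $a_n>a_{n-1}$, the sequence is not exceptional. By Theorem~\ref{thm:main}(1), it does not force WLP when $k$ is large.
\end{proof}

\section{The classification in characteristic two}\label{sec:char2}

In characteristic two, consecutive powers of $p$ are close enough for the constructions of Section~\ref{sec:construct} to reach every sequence of large excess.

\begin{proposition}\label{prop:char2}
If $p=2$ and $\Delta\geq 87$, then $\ul a$ does not force WLP.
\end{proposition}

\begin{proof}
Suppose that $\ul a$ forces WLP. Let $q$ be the power of two with $q\leq 3\lambda+1<2q$. Since $\lambda\geq 43$, we have
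\begin{equation}\label{eq:level}
q\geq 128\qquad\text{and}\qquad q-1\leq 3\lambda\leq 2q-2.
\end{equation}
We consider three cases.

\smallskip
\noindent\emph{Case 1: $a_{n-1}<q$.} Let $Q$ be the power of two with $Q\leq a_{n-1}<2Q$. Then $2Q\leq q\leq 3\lambda+1$, and $s\leq 4Q-2$ by Corollary~\ref{cor:socle}. Consequently, at most two of $a_1,\ldots,a_{n-1}$ are at least $Q$. Also $2a_n=s-\Delta\leq 4Q-2\lambda-3$, so $a_n\leq 2Q-\lambda-2$.

Working with $Q$ in place of $q$, truncate those of $a_1,\ldots,a_{n-1}$ that are at least $Q$, and split the rest. Each truncated entry has $u_i\leq Q-\lambda-1$. Hence
\[u\leq 2(Q-\lambda-1)\leq\lambda,\qquad r=a_n+\Delta-u\geq Q+\mu+1,\qquad r+u\geq\Delta.\]
This contradicts Theorem~\ref{thm:criterion}.

\smallskip
In the other two cases we apply Theorem~\ref{thm:criterion} with $q$. Since $q>\lambda$, the inequality $r\geq q+\mu$ implies $r\geq\Delta$, so only the first two conditions in \eqref{eq:criterion} need to be checked.

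\smallskip
\noindent\emph{Case 2: $a_{n-2}<q\leq a_{n-1}$.} Splitting $a_1,\ldots,a_{n-2}$ contributes $a_1+\cdots+a_{n-2}\geq\Delta$ to $r$. Let $v$ be the remainder of $a_{n-1}$ modulo $q$. If $v<\lambda$, truncating $a_{n-1}$ gives $u\leq\lambda$ and $r\geq\Delta+q-1\geq q+\mu$. If $v\geq\lambda$, we split $a_{n-1}$ instead. By \eqref{eq:level},
\[\delta(a_{n-1})\leq\left\lceil\frac{q-1-\lambda}{2}\right\rceil\leq\lambda,\]
so $u=0$ and $r\geq\Delta+q-1-\lambda=q+\mu$. Either way we contradict Theorem~\ref{thm:criterion}.

\smallskip
\noindent\emph{Case 3: $a_{n-2}\geq q$.} Split $a_1,\ldots,a_{n-3}$, and let $\rho\geq 0$ be their contribution to $r$. Put $\gamma=q-1-\lambda$. By \eqref{eq:level},
\[\lambda\leq 2\gamma\qquad\text{and}\qquad\gamma\geq\frac{q-1}{3}>42.\]
Write the entries $a_{n-2}$ and $a_{n-1}$, in some order, as
\[\alpha=(m-1)q+v,\qquad\alpha'=(m'-1)q+v',\qquad\text{with } m,m'\geq 2\text{ and } 0\leq v\leq v'<q.\]
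Each of $\alpha,\alpha'$ can be split or truncated. Since $\mu\leq\lambda+1$, Theorem~\ref{thm:criterion} applies as soon as both of the following hold:
\begin{itemize}
\item[(a)] the sum of $u_i$ over the truncated ones is at most $\lambda$;
\item[(b)] the sum of $\delta$ over the split ones is at most $\gamma-2+\rho$.
\end{itemize}
By assumption, none of the four choices satisfies both (a) and (b). We examine them in turn.

Truncating both entries satisfies (b), so (a) fails and
\begin{equation}\label{eq:vv}
v+v'\geq\lambda-1.
\end{equation}

Next we show that $v<\lambda$. Suppose that $v\geq\lambda$. If $m=m'=2$, then $a_{n-1}<2q$ and $s\geq 3(q+\lambda)\geq 4q-1$, contrary to Corollary~\ref{cor:socle}. Otherwise, splitting both entries satisfies (a) and (b), because
\[\delta(\alpha)+\delta(\alpha')\leq\left\lceil\frac\gamma2\right\rceil+\left\lceil\frac\gamma3\right\rceil\leq\frac{5\gamma+7}{6}\leq\gamma-2.\]

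Truncating $\alpha$ and splitting $\alpha'$ therefore satisfies (a), so (b) fails. Since $v'\geq(\lambda-1)/2$ by \eqref{eq:vv}, we get
\[m'(\gamma-2+\rho)+1\leq q-1-v'\leq\gamma+\frac{\lambda+1}{2}\leq 2\gamma+\frac12.\]
It follows that
\begin{equation}\label{eq:pinned}
m'=2,\qquad\rho\leq 1,\qquad\lambda\geq 2\gamma-7,\qquad v'\leq\lambda-\gamma+3.
\end{equation}

In particular $v'<\lambda$, so truncating $\alpha'$ and splitting $\alpha$ also satisfies (a). By \eqref{eq:vv} and \eqref{eq:pinned} we have $v\geq\gamma-4$, hence
\[q-1-v\leq\lambda+4\leq 2\gamma+4\leq 3(\gamma-2).\]
As (b) must fail, this forces $m=2$.

We now know that $a_{n-2}=q+v$ and $a_{n-1}=q+v'$. Let $t=a_1+\cdots+a_{n-3}$. Since $\rho\leq 1$, \eqref{eq:split} gives $t\leq 1$. So either $n=3$, or $n=4$ and $a_1=1$. Using \eqref{eq:pinned} and $\Delta\geq 2\lambda+1$, we find
\[a_n=2q+v+v'+t-\Delta\leq 2q-2\gamma+6\leq\frac{4q+20}{3}.\]
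For $q\geq 128$ this implies $a_n+1\leq 3(q/2-3)$. The inequality $\lambda\geq 2\gamma-7$ is equivalent to $3\lambda\geq 2q-9$, so \eqref{eq:vv} also gives
\begin{equation}\label{eq:sum}
a_{n-2}+a_{n-1}+a_n\geq 3q+v+2v'\geq 3q+\frac{3(\lambda-1)}{2}\geq 4q-6.
\end{equation}

Apply Lemma~\ref{lem:pade} to the degrees $a_{n-2}+1,\ a_{n-1}+1,\ a_n+1$, with $q/2$ in place of $q$ and with $\beta=3$. Its hypotheses hold by the bound on $a_n$ and because $a_{n-2}+a_{n-1}\geq 2q$. If $t=1$, adjoin a variable of square zero as in Lemma~\ref{lem:shift}. We obtain a complete intersection $A$ of type $\ul a$ with $\kappa(A)\leq 2q-3+t$. By \eqref{eq:sum},
\[2\kappa(A)\leq 4q-6+2t\leq s+t\leq s+1.\]
So $A$ fails WLP, and this final contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $p=2$, $s\geq 25000$, $\Delta\geq 1$, and that $\ul a$ forces WLP. Proposition~\ref{prop:char2} gives $\Delta\leq 86$, and Corollary~\ref{cor:socle} gives
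\[a_{n-1}>\frac s4\geq 6250>72\cdot 86\geq 18p^2\Delta.\]
By case (1) of the theorem, $\ul a$ is exceptional.
\end{proof}

\end{document}
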